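# Spin-based optical gates in quantum dots without a trade-off between phonon and radiative errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a controlled-phase gate for two quantum-dot spins, driven by the Coulomb shift $V$ between trions, whose phonon error can be made arbitrarily small at no cost in radiative error. Using both circular polarizations, an error $\eta$ is reached in a time $O(\ln(1/\eta))$ with Rabi frequencies polylogarithmic in $1/\eta$. For any prescribed $\delta>0$, the time spent in the trion states stays below $(1+\delta)\pi\hbar/V$, *however small $\eta$ is*. The proof is nonperturbative and holds at any temperature and coupling strength, and in the presence of hole mixing. In contrast, every gate based on perfect Pauli blocking with one polarization needs a time growing as a power of $1/\eta$, whatever the laser power.

&nbsp;

An electron spin in a semiconductor quantum dot (QD) is a good quantum memory, but it hardly interacts with its neighbors. Pazy *et al.* [1] proposed to supply the interaction optically. Pauli blocking makes the creation of a charged exciton (trion) depend on the spin, and the shift $V$ between two trions then produces a conditional phase. Trions bring two errors. They decay radiatively at a rate $\gamma$, which favors fast gates, and they displace the lattice, which favors slow ones. The adiabatic gates of Refs. [1–3] accept a compromise. For one-qubit rotations the same conflict leaves an error $\propto\gamma^{2/3}$ at zero temperature [4]. If the dots also exchange excitons resonantly, a large detuning reduces phonon errors at constant radiative cost, but lengthens the gate quadratically [5].

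Instantaneous pulses can decouple a stored qubit from phonons to high order [6,7], and echoes can be combined with gates [8]. With bounded fields, concatenated dynamically corrected gates reach any order, but their duration grows exponentially with that order [9,10]. In a QD, any part of this overhead spent in the trion states comes back as radiative error.

Below we show that the compromise can be avoided. We construct a gate whose phonon error is exponentially small in its duration, while its radiative error stays arbitrarily close to that of the ideal, phonon-free gate. We also prove that no pulse shaping can achieve this dependence on the duration with perfect Pauli blocking and a single polarization.

We consider two individually addressed QDs, $\nu=a,b$. Each has spin states $|\alpha\rangle$, $\alpha=0,1$, and a Kramers pair of trion states $|x_\alpha\rangle$. Let $P_\nu$ project on the trion states of dot $\nu$, and set $\hbar=1$. The model of Ref. [1], with phonons included as in Ref. [2], reads in the interaction picture

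$$
H=\sum_{\nu,\alpha}\Big[\Big(\tfrac12\Omega_{\nu\alpha}(t)|x_\alpha\rangle_\nu\langle\alpha|+{\rm h.c.}\Big)-\Delta_{\nu\alpha}(t)|x_\alpha\rangle_\nu\langle x_\alpha|\Big]+VP_aP_b+\sum_\nu P_\nu\Phi_\nu(t).\tag{1}
$$

The shift $V>0$ is fixed. Because of hole mixing, $\sigma^+$ light drives the transitions $\alpha=1,0$ in the ratio $1:\varepsilon$. By time reversal, $\sigma^-$ light drives them in the ratio $\varepsilon':1$, with $|\varepsilon'|=|\varepsilon|$. For $|\varepsilon|<1$ the two polarizations therefore produce any pair $\Omega_{\nu0},\Omega_{\nu1}$, at a cost of at most a factor $1/(1-|\varepsilon|)$ in amplitude (cf. Ref. [11]). The detunings are realized as phase modulations of these fields.

The phonon fields $\Phi_\nu(t)=\sum_k g_{\nu k}b_ke^{-i\omega_kt}+{\rm h.c.}$ may involve the same modes for both dots. The lattice starts in equilibrium at temperature $\Theta$. We assume that the spectral densities $J_\nu(\omega)=\sum_k|g_{\nu k}|^2\delta(\omega-\omega_k)$ satisfy

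$$
\sigma^2\equiv\max_\nu\int_0^\infty J_\nu(\omega)\coth\frac{\omega}{2k_B\Theta}\,e^{8y\omega}\,d\omega<\infty\tag{2}
$$

for some $y>0$. This holds for the usual form $\omega^3e^{-\omega^2/\omega_c^2}$ with any prefactor. We purify the thermal state by doubling the modes [12]. It then becomes a vacuum $|{\rm vac}\rangle$ of modes with frequencies of both signs.

The labels $\alpha,\beta$ of the two spins are conserved. In each branch $(\alpha,\beta)$ a dot is a two-level system $\{g,x\}$, and the state $\psi_{\alpha\beta}(t)$ starts from $\psi_0=|gg\rangle|{\rm vac}\rangle$. We say that a gate of duration $T$ has *error* $\eta$ if, for a single phonon state $\xi$ and all four branches,

$$
\big\|\psi_{\alpha\beta}(T)-e^{i\phi_{\alpha\beta}}|gg\rangle\xi\big\|\le\eta,\qquad \theta\equiv\phi_{00}+\phi_{11}-\phi_{01}-\phi_{10}=\pi\pmod{2\pi}.\tag{3}
$$

This covers both phonon dephasing and residual excitation. Single-spin phases are removed by one-qubit rotations, as in Ref. [1]. The radiative error is governed by the *exposure*

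$$
m=\max_{\alpha\beta}\int_0^T\langle\psi_{\alpha\beta}|\mathcal N|\psi_{\alpha\beta}\rangle\,dt,\qquad \mathcal N=P_a+P_b .
$$

Indeed, when Markovian decay at rate $\gamma$ is added, the fidelity of every input obeys

$$
1-\mathcal F\le\gamma m+2\eta .\tag{4}
$$

To see this, let $\psi'$ be the no-jump state, which evolves under $H-i\gamma\mathcal N/2$, and put $X=1-{\rm Re}\langle\psi|\psi'\rangle$ at time $T$. The Schwarz inequality gives
$$X=\tfrac{\gamma}{2}\int{\rm Re}\langle\psi|\mathcal N|\psi'\rangle\,dt\le\tfrac12\big[\gamma m\,(1-\|\psi'\|^2)\big]^{1/2}\le(\gamma mX/2)^{1/2}.$$
Hence $X\le\gamma m/2$ and $\sqrt{\mathcal F}\ge1-\gamma m/2-\eta$. Conversely, for $\gamma=0$, a fidelity $\mathcal F$ on the uniform superposition implies Eq. (3) with $\eta^2=8(1-\mathcal F)$. One takes $\xi$ proportional to the average of $e^{-i\phi_{\alpha\beta}}\langle gg|\psi_{\alpha\beta}(T)\rangle$, whose squared norm is $\mathcal F$.

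The benchmark is the ideal gate [13], which excites both dots instantaneously, waits a time $\pi/V$, and de-excites them. Without phonons its input-averaged radiative error is $\pi\gamma/V$. For the analogous phonon-free atomic problem, Ref. [14] proved a lower bound $(1+\pi/2)\gamma/V$ and found numerically no gate below $\pi\gamma/V$. Our main result is that phonons need not raise this figure.

**(A)** *Fix $0<\delta\le1$, $V$, $|\varepsilon|<1$, and a bath satisfying Eq. (2). There is a constant $C$ such that, for every sufficiently small $\eta$, a gate with error $\eta$ exists with*

$$
m\le(1+\delta)\frac{\pi}{V},\qquad T\le C\ln\frac1\eta,\qquad |\Omega_{\nu\alpha}|,\,|\Delta_{\nu\alpha}|\le C\Big(\ln\frac1\eta\Big)^{15/2}.\tag{5}
$$

For small $\gamma$, the choice $\eta=\delta\gamma/V$ gives a total infidelity of at most $(1+2\delta)\pi\gamma/V$ for every input. The duration and the laser power are then polylogarithmic in $V/\gamma$.

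This is to be compared with a limit on all one-polarization gates. Assume $J_a=J_b=J$. Assume also that the cross density $\sum_kg_{ak}^*g_{bk}\delta(\omega-\omega_k)$ is real and nonnegative for $\omega\le1/T$, as it is for long-wavelength bulk phonons. Define

$$
\kappa^2=\int_0^{1/T}J(\omega)\coth\frac{\omega}{2k_B\Theta}\,d\omega,\qquad V_*=V+\int_0^\infty\big|[\Phi_b(t),\Phi_a(0)]\big|\,dt .
$$

**(B)** *With perfect Pauli blocking and $\sigma^+$ light only ($\Omega_{\nu0}=0$), every gate of duration $T$ and error $\eta\le1/6$ satisfies*

$$
\eta\ge\frac{\kappa}{4V_*\sqrt{1+4\kappa^2T^2}} .\tag{6}
$$

Shorter gates are included, since they can be padded with idle time. For $J\propto\omega^3$ at low frequency, Eq. (6) requires $T\gtrsim\eta^{-2/3}$ at $\Theta>0$ and $T\gtrsim\eta^{-1/2}$ at $\Theta=0$. The gate of (A) is thus exponentially faster at equal accuracy.

We begin with (B). Branch $00$ does not evolve. Choosing $\phi_{00}=0$, each $\psi_{\alpha\beta}(T)$ therefore lies within $2\eta$ of $e^{i\phi_{\alpha\beta}}\psi_0$. Let $U_\nu$ be the propagator generated by the drive of dot $\nu$ together with $P_\nu\Phi_\nu$, and put $\tilde\psi(t)=U_a(t,0)U_b(t,0)\psi_0$. The overlap $\langle\tilde\psi|\psi_{11}\rangle$ starts at $1$ and ends within $6\eta\le1$ of $-1$. The field commutators are numbers, so

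$$
U_a(t,0)\Phi_b(t)U_a^\dagger(t,0)-\Phi_b(t)=-i\int_0^t[\Phi_a(t'),\Phi_b(t)]\,U_a(t,t')P_aU_a^\dagger(t,t')\,dt' .
$$

The generators of $\tilde\psi$ and $\psi_{11}$ thus differ by $P_b$ times an operator that commutes with $P_b$ and has norm at most $V_*$. Since $\|P_b\tilde\psi\|=\|P_b\psi_{01}\|$, the overlap changes at a rate of at most $V_*(\|P_b\psi_{01}\|^2+\|P_b\psi_{11}\|^2)/2$. Hence $\int\|P_b\psi\|^2dt\ge1/V_*$ for $\psi=\psi_{01}$ or $\psi=\psi_{11}$.

Slow phonons record this occupation. Let $a_0$ be the normalized annihilation part of $\Phi_b(0)$, restricted to $|\omega|\le1/T$, and let $k_\nu(t)=[a_0,\Phi_\nu(t)]$. On $[0,T]$ we have $|k_\nu|\le\kappa$, ${\rm Re}\,k_a\ge0$ and ${\rm Re}\,k_b\ge\kappa\cos1>\kappa/2$. The Heisenberg equation gives
$$a_0(T)=a_0-i\sum_\nu\int_0^T k_\nu(t)P_\nu(t)\,dt .$$
In the branch just found, the final state therefore has $|\langle\psi|a_0|\psi\rangle|\ge\kappa/2V_*$ and $\|a_0\psi\|\le2\kappa T$. On the other hand $a_0\psi_0=0$, so
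$$|\langle\psi|a_0|\psi\rangle|\le2\eta\|a_0^\dagger\psi\|\le2\eta\sqrt{1+4\kappa^2T^2}.$$
This proves Eq. (6).

To escape this bound we excite both spin states for the *same length of time* and let the spin decide only *when*. The gate is a train of short blocks of this kind. A block of duration $\lambda$ gives a conditional phase proportional to $\lambda$, whereas its spin-dependent action on the lattice starts at order $\lambda^2$. Stretching pulses to separate such orders is an idea of Ref. [9].

The new step is to vary $\lambda(t)$ smoothly and to apply blocks at a rate proportional to $1/\lambda^2$. All errors per unit time are then analytic in $t$, and a periodic modulation averages them out with exponential accuracy. The phase per unit time is proportional to $1/\lambda$. It has poles near the real axis and survives the averaging.

In what follows $K$ is a large integer. The symbols $O(\cdot)$ and $o(1)$ refer to $K\to\infty$, with $\delta$, $V$ and the bath fixed. We use $E(s)=(1+{\rm erf}\,s)/2$. For $|{\rm Im}\,s|\le3$ this function is bounded, and it differs from $0$ (for ${\rm Re}\,s\le0$) or from $1$ (for ${\rm Re}\,s\ge0$) by $O(e^{-({\rm Re}\,s)^2})$.

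We first describe one block, parametrized by $u\in[0,1]$. Fix a small $d>0$, put $L=\sqrt K/d$, and define the smoothed window $S_{u_1}^{u_2}(u)=E(L(u-u_1))-E(L(u-u_2))$. For a parameter $c\in[-1,1]$ let

$$
\vartheta(u;c)=\frac\pi2\Big[S_d^{1-d}+c\,\big(S_{3d}^{1/2}-S_{1/2}^{1-3d}\big)\Big].\tag{7}
$$

With $A=KL$, each transition is driven by

$$
\Omega=\frac{i\,\partial_u\vartheta-A\sin\vartheta}{\lambda},\qquad \Delta=-\frac{A\cos\vartheta}{\lambda}.\tag{8}
$$

This is a transitionless drive [15]. Let $R(\vartheta)$ be the real rotation taking $|g\rangle$ to $\cos\frac\vartheta2|g\rangle+\sin\frac\vartheta2|x\rangle$. In the frame rotated by $R$, the drive becomes exactly $AP_\nu/\lambda$. There is also a scalar term, which depends only on the spin of that dot and gives a single-spin phase.

The nominal trion population is $p(u;c)=\sin^2(\vartheta/2)$. For $c=1$ the dot is excited during the first half of the block, and for $c=-1$ during the second. The coefficient of $c$ in Eq. (7) is odd about $u=1/2$. Outside $[2d,1-2d]$ it is $O(e^{-K})$, and inside that interval $S_d^{1-d}=1+O(e^{-K})$. Therefore, uniformly in $c,c'\in[-1,1]$,

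$$
\int_0^1p(u;c)\,du=\bar p+O(e^{-K}),\qquad \bar p\equiv\int_0^1p(u;0)\,du\le\tfrac12,\tag{9}
$$

$$
I(c,c')\equiv\int_0^1p(u;c)\,p(u;c')\,du={\rm const}+\frac{1-6d}{4}\sin\frac{\pi c}2\sin\frac{\pi c'}2+o(1).\tag{10}
$$

The second relation follows because the windows tend to step functions.

The blocks are arranged as follows. Fix small constants $b_0,c_1>0$ and set

$$
b=\frac{b_0}K,\qquad q(t)=1+\frac{\sin^2(t/y)}{b^2},\qquad \lambda(t)=\lambda_0q(t),\qquad h(t)=2\lambda_0q(t)^2,\qquad\lambda_0=\frac{c_1}{K^{6}} .\tag{11}
$$

Let $t_0=0$, and obtain $t_{j+1}$ from $t_j$ by following the flow $dt/d\tau=h(t)$ for unit $\tau$. Block $j$ starts at $t_j$ and lasts $\lambda_j=\lambda(t_j)$. The gate ends at the first point $T=t_M$ beyond $T_*=(2+\delta)\pi/(Vb)$.

Since $h$ and $h'$ are $O(K^{-2})$, we have $t_{j+1}-t_j=h(t_j)(1+o(1))$, which exceeds $\lambda_j$. So the blocks do not overlap. Moreover $T=O(K)$, $M=O(K^7)$ and $\lambda_j=O(K^{-4})$, and the fields in Eq. (8) are $O(K^{15/2})$.

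The spins enter through the parameters $c$. Define

$$
F_a(\zeta)=\frac{\sin^2\zeta-\sin^2(\zeta-2\pi/3)}{\sin^2\zeta+\sin^2(\zeta-2\pi/3)},\qquad F_b(\zeta)=-\cos3\zeta,
$$

$$
\chi(t)=E\big(t/y-2\sqrt K\big)-E\big((t-T_*)/y+2\sqrt K\big).
$$

The functions $F_\nu$ take values in $[-1,1]$. They are analytic and bounded in a fixed strip $|{\rm Im}\,\zeta|<3w$. With $N=2K/y$ and an amplitude $\mu\in[0,1]$, block $j$ uses

$$
c_\nu=\mu\,\chi(t_j)\,F_\nu(Nt_j+\zeta_{\alpha\beta}),\qquad \zeta_{\alpha\beta}=\frac{2\pi}3\alpha+\pi\beta .\tag{12}
$$

The period of $F_a$ is $\pi$ and that of $F_b$ is $2\pi/3$. Hence $c_a$ depends only on $\alpha$ and $c_b$ only on $\beta$, as local driving requires. At the same time, *the four branches differ only by a shift of one phase*.

One more adjustment removes the mean lattice displacement. Let $r(t)=\bar p$ during the blocks and $r=0$ between them, and let $D$ solve $i\dot D=r(\Phi_a+\Phi_b)D$. This spin-independent displacement shifts $\Phi_\nu(t)$ by the real number

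$$
\Delta_\nu^{\rm ph}(t)=i\int_0^tr(t')\,[\Phi_a(t')+\Phi_b(t'),\Phi_\nu(t)]\,dt'=O(K).
$$

We add $\Delta^{\rm ph}_\nu(t)$ to both detunings of dot $\nu$. In the frame displaced by $D$, the phonon coupling is then $\sum_\nu(P_\nu-r)\Phi_\nu$, up to a common scalar. Between blocks the lasers are off and $|gg\rangle$ does not evolve. This completes the definition of the pulses.

To bound the error we first make the bath bounded. The $k$th Dyson term in the phonon coupling, applied to the vacuum, has norm at most $(4\sigma T)^k/\sqrt{k!}$. This is below $e^{-k}$ when $k\ge16e^3\sigma^2T^2$. Restrict the fields to states with at most $n_*=\lceil16e^3\sigma^2T^2\rceil+K$ quanta. The first $n_*$ terms are unchanged, so the state changes by $O(e^{-K})$ at all times up to $T$. By Eq. (2), the restricted operators $\Phi_\nu(z)$ are analytic for $|{\rm Im}\,z|<4y$, and

$$
\|\Phi_\nu(z)\|\le\Lambda\equiv2\sigma\sqrt{n_*}+V+1/y=O(K).
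$$

We need two estimates. Both are versions of classical results on exponentially accurate averaging and interpolation [16,17], and we prove them in the form required. The first says that a fast phase is forgotten.

**(I)** *Let $G(z,\zeta)$ be a bounded operator, smooth and $2\pi$-periodic in real $\zeta$, and analytic in $z$ on the rectangle $s_1\le{\rm Re}\,z\le s_2$, $|{\rm Im}\,z|\le v_0$. Suppose that $(s_2-s_1+v_0)\|G\|\le1$, that $Nv_0\ge1$, and that $\|G(z,\zeta)-G(z,0)\|\le\ell$ on the two vertical sides. Let $\Gamma(\zeta)$ be the propagator of $\partial_sU=G(s,\zeta+Ns)U$ from $s_1$ to $s_2$. Then $\Gamma(\zeta)$ differs from its average over $\zeta$ by at most an absolute constant times $e^{-Nv_0}+\ell v_0$.*

Let $\Gamma(v,\zeta)$ be the propagator of $G(s+iv,\zeta+Ns)$. On this generator, the operator $\mathcal L=-i\partial_v+N\partial_\zeta$ acts as $d/ds$. Duhamel's formula then gives $\mathcal L\Gamma=G_2\Gamma-\Gamma G_1$, where $G_j$ is the generator at $s=s_j$.

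Define $Q_j(v)$ by $-i\partial_vQ_j=G(s_j+iv,0)Q_j$ and $Q_j(0)=1$, and put $\tilde\Gamma=Q_2^{-1}\Gamma Q_1$. Then $\tilde\Gamma=O(1)$ and $\mathcal R\equiv\mathcal L\tilde\Gamma=O(\ell)$. The Fourier coefficients in $\zeta$ obey

$$
\tilde\Gamma_k(0)=e^{-Nkv}\,\tilde\Gamma_k(v)-i\int_0^ve^{-Nkv'}\mathcal R_k(v')\,dv' .
$$

Take $v=v_0\,{\rm sgn}\,k$, apply this identity to a unit vector, and sum over $k\neq0$. The first terms sum to $O(e^{-Nv_0})$. By the Schwarz and Parseval relations, the second terms sum to $O(\ell)\int_0^{v_0}(2Nv')^{-1/2}dv'=O(\ell v_0)$. This proves (I).

The second estimate replaces a train of kicks by a smooth evolution. Let $\mathcal D(\rho)$ be the set of complex $(z,\zeta)$ with ${\rm dist}(z,[0,T])<\rho y$ and $|{\rm Im}\,\zeta|<\rho w$. Let $z_\tau$ be the flow of $h$ starting at $z$, and put $\zeta_\tau=\zeta+N(z_\tau-z)$.

**(II)** *Let $h(z)$ and the operator $Y(z,\zeta)$ be analytic on $\mathcal D(3)$ and bounded there by $h_*$ and $Y_*$, with $Y$ periodic in $\zeta$. Suppose that $Kh_*(1/y+N/w)$ and $h_*Y_*$ are below a small absolute constant. Then there is an analytic periodic $G$, with $\|G\|\le2Y_*$ on $\mathcal D(2)$, such that the solution of $\partial_\tau U_\tau=h(z_\tau)G(z_\tau,\zeta_\tau)U_\tau$, $U_0=1$, obeys on $\mathcal D(2)$*

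$$
\|U_1-1-h(z)Y(z,\zeta)\|\le e^{-K}|h(z)|\,Y_* .
$$

*If $\|Y(z,\zeta)-Y(z,0)\|\le\ell$ within $3y$ of $z=0$ and of $z=T$, then $G$ obeys the same bound with $4\ell$ within $2y$ of these points.*

Since $h(z_\tau)=h(z)\,\partial_zz_\tau$, we have exactly $U_1=1+h(z)(G+\Psi[G])$, where

$$
\Psi[G]=\int_0^1(\partial_zz_\tau)\,G(z_\tau,\zeta_\tau)\,U_\tau\,d\tau-G(z,\zeta).
$$

No division by $h$ is needed, so the zeros of $h$ cause no difficulty.

Let $G$ and $G'$ be bounded by $2Y_*$ on $\mathcal D(\rho)$, with $\rho\le3$. Let $\Xi$ be the supremum of $\|G-G'\|$ there. The flow starting in $\mathcal D(\rho-1/K)$ stays in $\mathcal D(\rho-1/2K)$. Along it, Cauchy's estimates give

$$
|\partial_zz_\tau-1|=O(Kh_*/y),\qquad \|(G-G')(z_\tau,\zeta_\tau)-(G-G')(z,\zeta)\|=O\big(Kh_*(1/y+N/w)\big)\,\Xi .
$$

Also $\|U_\tau-1\|=O(h_*Y_*)$ and $\|U_\tau-U'_\tau\|=O(h_*)\,\Xi$. By the smallness assumptions, $\|\Psi[G]-\Psi[G']\|\le\Xi/e$ on $\mathcal D(\rho-1/K)$.

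Now iterate $G^{(k+1)}=Y-\Psi[G^{(k)}]$ from $G^{(0)}=0$. By induction, $\|G^{(k+1)}-G^{(k)}\|\le e^{-k}Y_*$ on $\mathcal D(3-k/K)$, and all iterates are bounded by $2Y_*$. Then $G=G^{(K)}$ has the required accuracy.

For the last assertion, run the same iteration with $Y(z,0)$ in place of $Y(z,\zeta)$. Its iterates do not depend on $\zeta$. The contraction estimate also holds on shrinking discs around the end points, and there it keeps the two sequences within $2\ell$ of each other. This proves (II).

We now apply these estimates to the gate. In the rotated frame, and in the variable $u$, a block starting at time $z$ is generated by $A\mathcal N+\lambda W(u)$, with

$$
W(u)=V\tilde P_a\tilde P_b+\sum_\nu(\tilde P_\nu-\bar p)\,\Phi_\nu(z+\lambda u),\qquad\tilde P_\nu=R(-\vartheta_\nu)P_\nu R(\vartheta_\nu).
$$

Let $B$ be the $|gg\rangle\to|gg\rangle$ element of its propagator, an operator on the phonons.

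Leakage out of $|gg\rangle$ is controlled by (I). Take $G=-i\lambda e^{i\zeta\mathcal N}W(u)e^{-i\zeta\mathcal N}$, frequency $A$, and $v_0=1/L$. On this rectangle $\|G\|=O(\lambda\Lambda)=o(1)$. On its vertical sides $\vartheta=O(e^{-K})$, so $\ell=O(e^{-K})$. Here $\Gamma(\zeta)=e^{i\zeta\mathcal N}\Gamma(0)e^{-i\zeta\mathcal N}$, and its average commutes with $\mathcal N$. Also $R=1+O(e^{-K})$ at both ends of the block. Each block therefore acts on $|gg\rangle$ as $B$, up to $O(e^{-K})$.

Next we expand $B$ in $\lambda$, treated as an independent complex variable. Use the Dyson series in the interaction picture of $A\mathcal N$. It shows that $B$ is analytic and bounded, uniformly in $A$, for $|\lambda|<1/\Lambda$, $|{\rm Im}\,z|<3y$, and $c_a,c_b$ in any fixed bounded complex set. At $\lambda=0$ we have $B=1$, and the first-order term involves only $\langle gg|W|gg\rangle$. Hence

$$
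e^{i\lambda VI(c_a,c_b)}B=1-i\lambda\sum_\nu\Big[\int_0^1p(u;c_\nu)\,du-\bar p\Big]\Phi_\nu(z)+\lambda^2Z,\tag{13}
$$

where $Z$ is analytic and, by Cauchy's estimate, $\|Z\|=O(\Lambda^2)$. For real parameters the linear term is $O(e^{-K})$, by Eq. (9).

Now insert $\lambda=\lambda(z)$ and $c_\nu=\mu\chi(z)F_\nu(\zeta)$. The choice (11) gives

$$
\lambda^2Z=h(z)\,Y(z,\zeta),\qquad Y=\tfrac12\lambda_0Z .\tag{14}
$$

The operator $Y$ is analytic throughout $\mathcal D(3)$, including the complex zeros of $q$, and $Y_*=O(K^{-4})$. Near both ends of the gate $\chi=O(e^{-K})$, so there $Y$ is independent of $\zeta$ up to $O(e^{-K})$. Also $h_*=O(c_1K^{-2})$, so (II) applies once $c_1$ is small enough.

By (II), the ordered product of the factors $1+h(t_j)Y(t_j,Nt_j+\zeta_{\alpha\beta})$ equals, up to $O(Me^{-K})$, the propagator $\Gamma(\zeta_{\alpha\beta})$ of $G(t,Nt+\zeta_{\alpha\beta})$ on $[0,T]$. Since $(T+y)Y_*=o(1)$ and $Ny=2K$, estimate (I) applies with $v_0=y$. It shows that all four operators $\Gamma(\zeta_{\alpha\beta})$ agree with one operator $\bar\Gamma$ up to $O(e^{-K})$. Collecting the errors,

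$$
\psi_{\alpha\beta}(T)=e^{i\phi_{\alpha\beta}}|gg\rangle\,D(T)\bar\Gamma|{\rm vac}\rangle+O(K^7e^{-K}).\tag{15}
$$

The phonon state is the same in all branches, and normalizing it does not change the order of the error. Apart from single-spin terms, $\phi_{\alpha\beta}=-V\sum_j\lambda_jI(c_a,c_b)$.

It remains to show that the conditional phase has survived. Write $c_\nu^0$ and $c_\nu^1$ for the values of Eq. (12) for the two spin states of dot $\nu$. By Eq. (10),

$$
\theta=-V\sum_j\lambda_je_j,\qquad e_j=\frac{1-6d}4\prod_{\nu=a,b}\Big(\sin\frac{\pi c_\nu^1}2-\sin\frac{\pi c_\nu^0}2\Big)+o(1).\tag{16}
$$

The steps $h=O(K^{-2})$ are short compared with the scale $by$ on which $q$ varies. Sums weighted by $\lambda_j$ can therefore be replaced by integrals with weight $dt/2q$, up to a factor $1+o(1)$. The mean of $1/q$ is $b/\sqrt{1+b^2}$, so

$$
\sum_j\lambda_j=\Big(1+\frac\delta2\Big)\frac\pi V+o(1).\tag{17}
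$$

This weight is concentrated near the minima of $q$. The blocks with $|\sin(t_j/y)|>b/\sqrt{b_0}$ carry a fraction at most $(\pi/2)\sqrt{b_0}+o(1)$ of it. The two ramps of $\chi$ carry a fraction $O(K^{-1/2})$. For all remaining blocks $\chi=1-o(1)$, and $Nt_j$ lies within $\pi\sqrt{b_0}$ of a multiple of $2\pi$.

At such a multiple and for $\mu=1$, Eq. (12) gives $c_\nu^0=-1$ and $c^1_\nu=1$, up to $o(1)$. Hence $e_j=1-6d+o(1)$ there. For every block $|e_j|\le1+o(1)$. We can thus fix $d$ and $b_0$, depending only on $\delta$, so that the weighted mean of $e_j$ at $\mu=1$ exceeds $1-\delta/4$ for large $K$. Then $|\theta|>\pi$, because $(1+\delta/2)(1-\delta/4)>1$. At $\mu=0$ we have $\theta=0$. By continuity, some $\mu$ gives $|\theta|=\pi$ exactly.

Finally, within a block the state in the rotated frame moves by only $O(\lambda\Lambda)=O(K^{-3})$. Hence $\langle P_\nu\rangle=p(u;c_\nu)+O(K^{-3})$ during the blocks, while between them $\langle P_\nu\rangle=O(K^7e^{-K})$. Equations (9) and (17) give

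$$
m\le\big(2\bar p+o(1)\big)\sum_j\lambda_j+o(1)\le(1+\delta)\frac\pi V
$$

for large $K$. Taking $K=\lceil2\ln(1/\eta)\rceil$ in Eq. (15) proves (A).

These results concern the model (1). That model assumes the rotating-wave approximation, exact control, linear phonon coupling, and no exciton transfer or tunneling between the dots. The chirp $\Delta^{\rm ph}_\nu$ requires knowledge of the lattice response, though not of the temperature. For the values of Ref. [1], $V=3$ meV and $1/\gamma=1$ ns, the limiting error $\pi\gamma/V$ is $7\times10^{-4}$. Result (A) is asymptotic, however, and neither its constants nor the exponent $15/2$ have been optimized. In a real dot the level spacing limits the usable fields, and we do not claim that this particular sequence outperforms adiabatic gates at present-day parameters.

In summary, the competition between phonon dephasing and radiative decay is not intrinsic to the trion-mediated phase gate. With one polarization and perfect Pauli blocking, the lattice records the spin, and the error can fall only as a power of the gate time. With two polarizations the record can be erased to exponential accuracy, using fields that grow only polylogarithmically. The total error then approaches the radiative error $\pi\gamma/V$ of the ideal gate. Whether the duration can also be kept independent of $\eta$ with such fields remains open.

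&nbsp;

[1] E. Pazy, E. Biolatti, T. Calarco, I. D'Amico, P. Zanardi, F. Rossi, and P. Zoller, Europhys. Lett. **62**, 175 (2003); cond-mat/0109337.

[2] T. Calarco, A. Datta, P. Fedichev, E. Pazy, and P. Zoller, Phys. Rev. A **68**, 012310 (2003).

[3] B. W. Lovett *et al.*, Phys. Rev. B **72**, 115324 (2005).

[4] R. Alicki *et al.*, Phys. Rev. A **70**, 010501(R) (2004).

[5] E. M. Gauger, A. Nazir, S. C. Benjamin, T. M. Stace, and B. W. Lovett, New J. Phys. **10**, 073016 (2008).

[6] G. S. Uhrig, Phys. Rev. Lett. **98**, 100504 (2007); W. Yang and R.-B. Liu, *ibid.* **101**, 180403 (2008).

[7] T. E. Hodgson, L. Viola, and I. D'Amico, Phys. Rev. B **78**, 165311 (2008); "Temperature-aware pulse timing for Gaussian dynamical decoupling in quantum-dot phonon baths," arXiv:2612.48311.

[8] L. Viola, S. Lloyd, and E. Knill, Phys. Rev. Lett. **83**, 4888 (1999).

[9] K. Khodjasteh, D. A. Lidar, and L. Viola, Phys. Rev. Lett. **104**, 090501 (2010).

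[10] L. Kim and M. Marvian, arXiv:2603.15502.

[11] S. K. Saikin, C. Emary, D. G. Steel, and L. J. Sham, Phys. Rev. B **78**, 235314 (2008).

[12] H. Araki and E. J. Woods, J. Math. Phys. **4**, 637 (1963).

[13] D. Jaksch *et al.*, Phys. Rev. Lett. **85**, 2208 (2000).

[14] G. Doultsinos, A. Delakouras, and D. Petrosyan, arXiv:2512.13379.

[15] M. Demirplak and S. A. Rice, J. Phys. Chem. A **107**, 9937 (2003); M. V. Berry, J. Phys. A **42**, 365303 (2009).

[16] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[17] G. Benettin and A. Giorgilli, J. Stat. Phys. **74**, 1117 (1994).
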